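# A Short Proof of the Rates of Convergence of Penalized Spline Estimators in Concave Extended Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Su (2021) obtained rates of convergence for penalized spline estimators with a concave log-likelihood, for every admissible spline degree, penalty order and smoothness. We give a short, self-contained proof of their two master theorems under the original hypotheses. Each criterion is first maximized over a fixed sup-norm ball on which the hypotheses apply directly. One chain of inequalities then gives the rate and shows that the constraint is inactive. The necessary spline approximation is derived from integration by parts and Taylor's formula, without B-splines. As by-products, we verify the score condition without eigenvalue asymptotics and sharpen the rate when the penalty order exceeds the smoothness.

## 1. Introduction

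Penalized splines go back to O'Sullivan (1986) and Eilers and Marx (1996). For least squares regression, Claeskens, Krivobokova and Opsomer (2009) and Xiao (2019) showed that they behave like polynomial splines when the knots are few and like smoothing splines when the knots are many. Huang and Su (2021), abbreviated HS below, carried this theory over to the concave extended linear models of Huang (2001). Their two master theorems cover generalized regression, density estimation, hazard regression and quantile regression, among other problems. Related rates for robust losses appear in Kalogridis and Van Aelst (2020) and Kalogridis (2025).

The proof in HS has two parts. It imports a spline approximation theorem from Schumaker (1981), which rests on B-splines, dual functionals and quasi-interpolation. It then examines the criterion on a shrinking sphere, whose radius is a large multiple of the anticipated rate, and chooses the multiple so that the quadratic terms dominate all the others. The localization lemma of Kalogridis (2025, Lemma 2) uses the same kind of sphere. The convex combination argument of van de Geer (2007) instead shrinks the estimator into a ball of preassigned radius.

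The purpose of this article is to replace both parts by short direct arguments.

### 1.1. Concave extended linear models

Let $\eta_0$ be an unknown function on $[a,b]$ and let $\mathbf W_1,\dots,\mathbf W_n$ be i.i.d. observations. The log-likelihood of a candidate $h$ and its expectation are

$$
\ell(h)=\frac1n\sum_{i=1}^n l(h;\mathbf W_i),\qquad \Lambda(h)=E\,\ell(h).
$$

They are defined on a common convex set of functions, and we give them the value $-\infty$ elsewhere. In a concave extended linear model, $\ell$ is concave for every sample, $\Lambda$ is strictly concave, and $\eta_0$ maximizes $\Lambda$.

### 1.2. Penalized spline estimators

Take knots $a=t_0<\dots<t_{k+1}=b$, depending on $n$, with largest spacing $\delta_n$. The mesh ratio is assumed bounded, so that every spacing is of order $\delta_n$. Let $\mathbb S_j$ be the space of piecewise polynomials of degree at most $j$ on these knots that belong to $C^{j-1}[a,b]$. Thus $\mathbb S_0$ consists of step functions, and we put $\mathbb S_{-1}=\{0\}$.

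Fix integers $1\le q\le m$, and let $\lambda_n\ge0$. Set $\mathbb G_n=\mathbb S_m$ and

$$
J_q(g)=\int_a^b\{g^{(q)}\}^2,\qquad \mathsf p\ell=\ell-\lambda_nJ_q,\qquad \mathsf p\Lambda=\Lambda-\lambda_nJ_q .
$$

The penalized spline estimator $\hat\eta_n$ is any maximizer of $\mathsf p\ell$ over $\mathbb G_n$. Its population counterpart $\bar\eta_n$ maximizes $\mathsf p\Lambda$ over $\mathbb G_n$.

Throughout, $\delta_n\vee\lambda_n\to0$, and $\eta_0$ belongs to the $L_2$ Sobolev space $W^p[a,b]$ for an integer $p\ge1$. We write $p'=p\wedge(m+1)$.

### 1.3. Overview of results in this paper

We prove Theorems 3.1 and 3.2 and Corollary 3.3 of HS, which keep their numbers here. The proof uses no result from HS or from spline theory. It differs from theirs in two ways.

- **Localization.** We maximize over a sup-norm ball of fixed radius and check afterwards that the constraint is inactive. There is no trial radius or large constant to choose. The rate, the uniform consistency and the existence of the maximizer all follow from the same inequality.
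- **Approximation.** The approximating spline is the $L_2$ projection of $\eta_0$. A comparison with piecewise Taylor polynomials bounds both its uniform error and its roughness, with no distinction between the cases $q<p$, $q=p$ and $q>p$.

The individual devices have precedents. Solving a locally constrained problem and showing that the solution is interior is familiar in M-estimation; see, for example, Loh (2017). Lemma 4.1 is a simple form of the convexity principle used by HS and Kalogridis (2025). Lemma 2.1 and the duality idea behind it are due to Sande, Manni and Speleers (2019), following Floater and Sande (2017); they obtain the better constant $\delta_n/\pi$. Our contribution is to reduce the master theorems to these few steps.

Section 2 constructs the approximating spline. Section 3 states the master theorems, and Section 4 proves them. Sections 5 and 6 contain the by-products and are not needed for the main proof. We do not treat the multivariate extensions in the supplement to HS.

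### 1.4. Notation

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Lebesgue norms on $[a,b]$, adding a subscript $I$ for a subinterval. The $L_2$ inner product is $\langle\cdot,\cdot\rangle$, and $d(f,\mathbb S)$ is the $L_2$ distance from $f$ to $\mathbb S$. As in HS, $\|\cdot\|$ is a weighted $L_2$ norm whose weight is bounded away from zero and infinity. We put

$$
\|g\|_\lambda^2=\|g\|^2+\lambda_nJ_q(g),\qquad A_n=\sup_{0\ne g\in\mathbb G_n}\frac{\|g\|_\infty}{\|g\|_2}.
$$

The symbol $\lesssim$ denotes an inequality up to a constant that depends neither on $n$ nor on the spline under consideration. The definition of $A_n$ gives

$$
\|g\|_\infty\lesssim A_n\|g\|_\lambda,\qquad g\in\mathbb G_n. \tag{1.1}
$$

## 2. Preliminaries: splines and the penalty functional

We use two facts from calculus on an interval $I$ of length $|I|$. If $f\in W^r(I)$ with $r\ge1$, and $T$ is its Taylor polynomial of degree $r-1$ at the left endpoint, then the integral form of the remainder and the Cauchy–Schwarz inequality give

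$$
|I|^{-1/2}\|f-T\|_{2,I}\le\|f-T\|_{\infty,I}\le|I|^{r-1/2}\|f^{(r)}\|_{2,I}. \tag{2.1}
$$

If $P$ is a polynomial of degree at most $m$, then rescaling to $[0,1]$ and the equivalence of norms in finite dimension give

$$
|I|^{1/2}\|P\|_{\infty,I}+|I|^q\|P^{(q)}\|_{2,I}\lesssim\|P\|_{2,I}. \tag{2.2}
$$

**Lemma 2.1.** *For $j\ge0$ and $f\in W^1[a,b]$,*

$$
d(f,\mathbb S_j)\le\delta_n\,d(f',\mathbb S_{j-1}).
$$

*Proof.* For $j=0$, apply (2.1) with $r=1$ on each knot interval and sum the squares.

Let $j\ge1$ and argue by induction. Let $e$ be the residual of $f$ after $L_2$ projection onto $\mathbb S_j$, and put $U(x)=\int_a^xe$. Since $e\perp1$, the function $U$ vanishes at $a$ and $b$. Hence

$$
\langle e,u\rangle=-\langle U,u'\rangle,\qquad u\in W^1[a,b].
$$

As $u$ ranges over $\mathbb S_j$, its derivative ranges over $\mathbb S_{j-1}$, so $U\perp\mathbb S_{j-1}$. The induction hypothesis therefore gives $\|U\|_2=d(U,\mathbb S_{j-1})\le\delta_n\|e\|_2$. Taking $u=f$, we obtain

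$$
\|e\|_2^2=\langle e,f\rangle=-\langle U,f'\rangle\le\|U\|_2\,d(f',\mathbb S_{j-1})\le\delta_n\|e\|_2\,d(f',\mathbb S_{j-1}).\qquad\square
$$

**Proposition 2.2.** *The $L_2$ projection $\eta_n^*$ of $\eta_0$ onto $\mathbb G_n$ satisfies*

$$
\|\eta_n^*-\eta_0\|_2\lesssim\delta_n^{p'},\qquad
\|\eta_n^*-\eta_0\|_\infty\lesssim\delta_n^{p'-1/2},\qquad
J_q(\eta_n^*)\lesssim1+\delta_n^{2(p'-q)}.
$$

*Proof.* Applying Lemma 2.1 $p'$ times, which is possible because $p'\le m+1$, gives the first bound.

On each knot interval, let $T$ be the Taylor polynomial of $\eta_0$ of degree $p'-1$ at the left endpoint. By (2.1), $\|\eta_0-T\|_2\lesssim\delta_n^{p'}$ and $\|\eta_0-T\|_\infty\lesssim\delta_n^{p'-1/2}$. Thus $\eta_n^*-T$ is a piecewise polynomial of degree at most $m$ whose $L_2$ norm is $O(\delta_n^{p'})$. Applying (2.2) on each knot interval, with derivatives taken piecewise, gives

$$
\|\eta_n^*-T\|_\infty\lesssim\delta_n^{p'-1/2},\qquad \|(\eta_n^*-T)^{(q)}\|_2\lesssim\delta_n^{p'-q}.
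$$

Finally, $T^{(q)}$ is bounded uniformly in $n$, because $\eta_0,\dots,\eta_0^{(p'-1)}$ are bounded. The last two bounds follow from the triangle inequality. $\square$

## 3. Statement of the master theorems

The error $\hat\eta_n-\eta_0$ is the sum of the approximation error $\bar\eta_n-\eta_0$ and the estimation error $\hat\eta_n-\bar\eta_n$. Their squared rates are, with $1/0=\infty$,

$$
\beta_n=\delta_n^{2p'}\vee\big(\lambda_n\delta_n^{2(p'-q)\wedge0}\big),\qquad
v_n=\frac1{n\lambda_n^{1/(2q)}}\wedge\frac1{n\delta_n}.
$$

### 3.1. Approximation error

**Condition 3.1.** For some positive constants $B,M_1,M_2$ and all $h$ with $\|h\|_\infty\le B$,

$$
M_2\|h\|^2\le\Lambda(\eta_0)-\Lambda(\eta_0+h)\le M_1\|h\|^2 .
$$

**Theorem 3.1.** *Suppose that Condition 3.1 holds and $A_n^2\beta_n\to0$. Then $\bar\eta_n$ exists for all large $n$, $\|\bar\eta_n\|_\infty=O(1)$, $\|\bar\eta_n-\eta_0\|_\infty=o(1)$, and*

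$$
\|\bar\eta_n-\eta_0\|^2+\lambda_nJ_q(\bar\eta_n)=O(\beta_n).
$$

### 3.2. Estimation error

Let $\dot l[\bar\eta_n;g]$ be the right derivative of $\alpha\mapsto l(\bar\eta_n+\alpha g;\mathbf W)$ at $0$. As in HS, this derivative may be exchanged with the expectation. Writing $E_n$ for the sample average, put

$$
Z_n=\sup_{0\ne g\in\mathbb G_n}\frac{|(E_n-E)\,\dot l[\bar\eta_n;g]|}{\|g\|_\lambda}.
$$

**Condition 3.2.**

(i) $Z_n^2=O_P(v_n)$.

(ii) For some positive constants $B,M$, on an event $\Omega_n$ with $P(\Omega_n)\to1$, every $g\in\mathbb G_n$ with $\|g\|_\infty\le B$ satisfies

$$
\frac{d}{d\alpha}\ell(\bar\eta_n+\alpha g)\Big|_{\alpha=1^+}-\frac{d}{d\alpha}\ell(\bar\eta_n+\alpha g)\Big|_{\alpha=0^+}\le-M\|g\|^2 .
$$

The condition presupposes that $\bar\eta_n$ exists and, in (ii), that $\ell(\bar\eta_n+g)$ is finite for these $g$.

**Theorem 3.2.** *Suppose that Condition 3.2 holds and $A_n^2v_n\to0$. Then $\hat\eta_n$ exists with probability tending to one, $\|\hat\eta_n-\bar\eta_n\|_\infty=o_P(1)$, and*

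$$
\|\hat\eta_n-\bar\eta_n\|^2+\lambda_nJ_q(\hat\eta_n-\bar\eta_n)=O_P(v_n).
$$

### 3.3. Summary

The triangle inequalities for $\|\cdot\|$, $\|\cdot\|_\infty$ and $J_q^{1/2}$ combine the two theorems.

**Corollary 3.3.** *Suppose that Conditions 3.1 and 3.2 hold and $A_n^2(\beta_n+v_n)\to0$. Then $\|\hat\eta_n-\eta_0\|_\infty=o_P(1)$ and*

$$
\|\hat\eta_n-\eta_0\|^2+\lambda_nJ_q(\hat\eta_n)=O_P(\beta_n+v_n).
$$

The seven scenarios in Table 1 of HS are the special cases of this bound.

## 4. Proof of the master theorems

For a bounded function $f$, let

$$
K(f)=\{g\in\mathbb G_n:\|g-f\|_\infty\le B/2\},
$$

where $B$ is the constant in the condition being used.

**Lemma 4.1.** *Let $F$ be concave on $\mathbb G_n$ and finite where $\|g-f\|_\infty<B$, and let $K(f)$ be nonempty. Then $F$ attains its maximum over $K(f)$. If every such maximizer $g$ has $\|g-f\|_\infty<B/2$, then $F$ has the same maximizers over $\mathbb G_n$ as over $K(f)$.*

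*Proof.* A finite concave function on an open convex subset of a finite-dimensional space is continuous, and $K(f)$ is compact. So a maximizer $g$ over $K(f)$ exists. If $F(u)\ge F(g)$ for some $u\notin K(f)$, then $F\ge F(g)$ on the segment from $g$ to $u$. The point where this segment leaves $K(f)$ would be a maximizer at distance $B/2$ from $f$. $\square$

**Proof of Theorem 3.1.** By Proposition 2.2, $\|\eta_n^*-\eta_0\|_\infty\to0$, so $\eta_n^*\in K(\eta_0)$ for large $n$. Let $g$ be any maximizer of $\mathsf p\Lambda$ over $K(\eta_0)$. Condition 3.1 applies to both $g-\eta_0$ and $\eta_n^*-\eta_0$. Together with Proposition 2.2, it gives

$$
\begin{aligned}
M_2\|g-\eta_0\|^2+\lambda_nJ_q(g)
&\le\Lambda(\eta_0)-\mathsf p\Lambda(g)\le\Lambda(\eta_0)-\mathsf p\Lambda(\eta_n^*)\\
&\le M_1\|\eta_n^*-\eta_0\|^2+\lambda_nJ_q(\eta_n^*)\lesssim\beta_n .
\end{aligned}\tag{4.1}
$$

Hence $\|g-\eta_n^*\|_\lambda^2\lesssim\beta_n$, and by (1.1),

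$$
\|g-\eta_0\|_\infty\lesssim A_n\beta_n^{1/2}+\|\eta_n^*-\eta_0\|_\infty\to0 . \tag{4.2}
$$

This bound does not depend on the choice of $g$. By Lemma 4.1, for large $n$ the function $g$ is the global maximizer $\bar\eta_n$, which is unique by strict concavity. Since $\eta_0$ is bounded, (4.1) and (4.2) give all the assertions. $\square$

**Proof of Theorem 3.2.** Work on $\Omega_n$. Write an arbitrary maximizer of $\mathsf p\ell$ over $K(\bar\eta_n)$ as $\bar\eta_n+2g$, and put $\phi(\alpha)=\mathsf p\ell(\bar\eta_n+\alpha g)$. On $[0,2]$ the concave function $\phi$ is largest at $2$, so $\phi'(1^+)\ge0$. The factor $2$ makes this true even when $\ell$ is not differentiable.

Since $\bar\eta_n$ maximizes $\mathsf p\Lambda$, the right derivative of $\alpha\mapsto\mathsf p\Lambda(\bar\eta_n+\alpha g)$ at $0$ is nonpositive. Subtracting it from $\phi'(0^+)$ cancels the penalty and gives

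$$
\phi'(0^+)\le(E_n-E)\,\dot l[\bar\eta_n;g]\le Z_n\|g\|_\lambda .
$$

Now $\|g\|_\infty\le B/4$, so Condition 3.2(ii) applies. As $J_q$ is quadratic,

$$
0\le\phi'(1^+)\le\phi'(0^+)-M\|g\|^2-2\lambda_nJ_q(g)\le Z_n\|g\|_\lambda-(M\wedge2)\|g\|_\lambda^2 .
$$

Therefore, by (1.1) and Condition 3.2(i),

$$
\|2g\|_\lambda\le\frac{2Z_n}{M\wedge2}=O_P(v_n^{1/2}),\qquad \|2g\|_\infty\lesssim A_nZ_n=o_P(1). \tag{4.3}
$$

These bounds do not depend on the choice of maximizer. By Lemma 4.1, with probability tending to one, $\hat\eta_n$ exists and every choice of it is of the form $\bar\eta_n+2g$. Thus (4.3) proves the theorem. $\square$

*Remark.* For density estimation, HS impose $\int\eta_0=0$ and work with the splines of integral zero. The projection $\eta_n^*$ lies in this subspace because $\eta_0-\eta_n^*\perp1$. Both proofs therefore apply there unchanged.

## 5. Lemmas for verifying the score condition

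HS verify Condition 3.2(i) by diagonalizing $J_q$ on the Sobolev space and quoting the growth rate of its eigenvalues. Inequalities (2.1) and (2.2) suffice for this step too. The method is the reproducing kernel argument used for smoothing splines by Eggermont and LaRiccia (2009); see also Kalogridis (2025) for penalized splines. Put

$$
\rho_n=\delta_n\vee\lambda_n^{1/(2q)},\qquad\text{so that}\qquad v_n=\frac1{n\rho_n},
$$

and take $n$ large enough that $\rho_n\le b-a$.

**Lemma 5.1.** *For $g\in\mathbb G_n$, $\|g\|_\infty\lesssim\rho_n^{-1/2}\|g\|_\lambda$.*

*Proof.* If $\rho_n=\delta_n$, apply (2.2) on each knot interval. Otherwise $\rho_n^{2q}=\lambda_n$. Let $I\subset[a,b]$ be any interval of length $\rho_n$, and let $T$ be the Taylor polynomial of $g$ of degree $q-1$ at its left endpoint. By (2.2) and (2.1),

$$
\begin{aligned}
\|g\|_{\infty,I}&\lesssim\rho_n^{-1/2}\|T\|_{2,I}+\|g-T\|_{\infty,I}\\
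&\le\rho_n^{-1/2}\|g\|_2+2\|g-T\|_{\infty,I}
\lesssim\rho_n^{-1/2}\big\{\|g\|_2+\rho_n^qJ_q^{1/2}(g)\big\}.\qquad\square
\end{aligned}
$$

The next lemma corresponds to Lemma 5.2 of HS, whose proof also uses linearity of the score.

**Lemma 5.2.** *Suppose that $g\mapsto\dot l[\bar\eta_n;g]$ is almost surely linear on $\mathbb G_n$ and that $\operatorname{Var}\dot l[\bar\eta_n;g]\lesssim\|g\|^2$. Then $EZ_n^2\lesssim v_n$, and so Condition 3.2(i) holds.*

*Proof.* Let $\{\psi_j\}$ be a basis of $\mathbb G_n$ that is orthonormal for $\|\cdot\|_\lambda$. For fixed $x$, the spline $g=\sum_j\psi_j(x)\psi_j$ has $g(x)=\|g\|_\lambda^2=\sum_j\psi_j^2(x)$. Lemma 5.1 thus gives $\sum_j\psi_j^2(x)\lesssim1/\rho_n$. By linearity,

$$
EZ_n^2=\sum_jE\big\{(E_n-E)\,\dot l[\bar\eta_n;\psi_j]\big\}^2\lesssim\frac1n\int_a^b\sum_j\psi_j^2\lesssim\frac1{n\rho_n}.\qquad\square
$$

## 6. A sharper form of the master theorems

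Section 4 uses $A_n$ only through (1.1), and Lemma 5.1 improves that inequality. This removes the growth condition from Theorem 3.1 and weakens the one in Theorem 3.2.

**Theorem 6.1.** *Under Condition 3.1 alone, the conclusions of Theorem 3.1 hold with $\rho_n^{2p'}+\lambda_n$ in place of $\beta_n$. If also Condition 3.2 holds and $n\rho_n^2\to\infty$, then $\|\hat\eta_n-\eta_0\|_\infty=o_P(1)$ and*

$$
\|\hat\eta_n-\eta_0\|^2+\lambda_nJ_q(\hat\eta_n)=O_P\Big(\rho_n^{2p'}+\lambda_n+\frac1{n\rho_n}\Big).
$$

*Proof.* Thin the knots as follows. Start from $a$ and repeatedly keep the first knot lying at least $\rho_n$ to the right of the last one kept. When none remains, replace the last kept knot by $b$. The new spacings lie in $[\rho_n,3\rho_n]$, and the splines of degree $m$ on the new knots belong to $\mathbb G_n$.

Let $\eta_n^*$ be the projection of $\eta_0$ onto this smaller space. Proposition 2.2 and $\lambda_n\le\rho_n^{2q}$ give

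$$
\|\eta_n^*-\eta_0\|_\infty\to0,\qquad \|\eta_n^*-\eta_0\|^2+\lambda_nJ_q(\eta_n^*)\lesssim\rho_n^{2p'}+\lambda_n .
$$

Repeat Section 4 with this $\eta_n^*$ and with Lemma 5.1 in place of (1.1). The two growth conditions become

$$
\rho_n^{-1}(\rho_n^{2p'}+\lambda_n)\to0,\qquad \rho_n^{-1}v_n\to0 .
$$

The first holds because its left side is at most $\rho_n^{2p'-1}+\rho_n^{2q-1}$. The second is the assumption $n\rho_n^2\to\infty$. $\square$

We always have $\rho_n^{2p'}+\lambda_n\lesssim\beta_n$. The gain occurs when $p<q$ and $\delta_n=o(\lambda_n^{1/(2q)})$, which falls under Case III.2 of HS. There the term $\lambda_n\delta_n^{2(p-q)}$ is replaced by the smaller $\lambda_n^{p/q}$, an exponent familiar from regularization theory (Cox, 1988). In that case the choice $\lambda_n\asymp n^{-2q/(2p+1)}$ gives the rate $n^{-2p/(2p+1)}$ without matching $\delta_n$ to $\lambda_n^{1/(2q)}$. Condition 3.2(ii) is still required, and in a particular model it may itself limit the number of knots.
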